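\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,fullpage,framed,url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\let\e\varepsilon
\def\sS{\mathcal S}\def\sR{\mathcal R}\def\sN{\mathcal N}\def\sK{\mathcal K}
\def\sU{\mathcal U}\def\sM{\mathcal M}\def\sD{\mathcal D}\def\sC{\mathcal C}\def\sA{\mathcal A}
\def\bj{\mathbf j}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\range{range}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{example}[1]{\begin{framed}\noindent\textbf{Example #1.}}{\end{framed}}

\begin{document}

\title{Fading Memory and the Second Law Are the Only Constraints on Detailed-Balance Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

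\begin{abstract}
We determine which signal-processing tasks a chemical reaction network can carry out without fuel, and at what thermodynamic cost. The networks conserve mass, follow mass-action kinetics with detailed balance, and start at equilibrium. One concentration is varied and another is observed.

For Lipschitz inputs of bounded total variation we characterize all uniform-in-time limits of the response and the dissipation of such networks. They are exactly those that have fading memory and obey the second law. Reactions of the form $A+B\leftrightharpoons C$ suffice to reach every one of them.

It follows that every filter with fading memory can be reproduced to any accuracy with an arbitrarily small rate of entropy production. This includes perfect adaptation, pure delays, and the responses of monostable fuel-driven networks. The total dissipation caused by a stimulus cannot be made arbitrarily small, and we give its exact infimum. The only responses that need fuel are those that do not forget the remote past.
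\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dissipation and signal processing}

Cells spend chemical fuel when they process signals. The question of how much of this expense is unavoidable goes back to Landauer~\cite{Landauer}. In biochemistry it has been examined most closely for \emph{sensory adaptation}, the ability to react strongly to a change of stimulus and then return to the resting level. Lan and co-authors~\cite{LSNST,LT} found in several models that fast and accurate adaptation needs a high rate of dissipation. Yet there are adaptive mechanisms that consume no fuel~\cite{SGDK,BS,SGLH}, and the generality of the trade-off has been questioned~\cite{WLT}.

De Greef, Masroor, Peletier, and Pendavingh~\cite{GMPP} proposed to study the whole class of fuel-free networks, modelled by mass action with detailed balance, and asked how far this class can process information. They proved that two infinitesimal measures of the step response, Sensitivity and Precision, can both be arbitrarily large. They also pointed out that these two numbers are only proxies, and that one would like good behaviour over a whole range of inputs. Later, Franco and Vel\'azquez~\cite{FV} showed that \emph{exact} adaptation in a closed network needs fine tuning or conservation laws of a special form, and Akef and co-authors~\cite{ASVS} studied the limits of amplification at equilibrium.

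Each of these results concerns one task. General constructions are known that imitate arbitrary or open networks~\cite{SSW,REA}, but they draw on a stock of fuel. Here we take up the general problem without fuel:
\begin{quote}
Q. Which input-output maps can be realized by a network that starts at equilibrium and has no source of energy other than its input? How little can it dissipate while doing so?
\end{quote}
One might expect a short list. The linearization of such a network has real spectrum, and whenever the input rests the free energy decreases until equilibrium is reached. The list turns out to be as long as it could be. Up to an arbitrarily small error, uniform over all times and all admissible inputs, the answer has three parts.
\begin{enumerate}
\item The realizable maps are exactly those with \emph{fading memory}: the present output depends continuously on the input, and only weakly on its remote past.
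\item Each of them can be realized with an arbitrarily small \emph{rate} of dissipation.
\item The least \emph{total} dissipation for a stimulus is the largest free energy that the output species itself has to hold after the stimulus has ended.
\end{enumerate}
All three come from Theorem~\ref{th:main}, which characterizes response and dissipation jointly, and from its quantitative form, Theorem~\ref{th:construction}.

\subsection{Content of this paper}

Section~\ref{sec:setup} describes the networks, the inputs, and the quantities that we measure. In Section~\ref{sec:constraints} we state the main theorem and show that its conditions are necessary. In Section~\ref{sec:construction} we show that they are sufficient, and we derive the two statements on dissipation. That proof reduces the problem to a differential equation along which a free energy decreases, and Section~\ref{sec:enzymes} builds such an equation out of binding reactions. Section~\ref{sec:driven} treats networks that do use fuel, and Section~\ref{sec:discussion} discusses the scope of the results.

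Several ingredients are taken from earlier work. The notion of fading memory, and its approximation by polynomials in linear filters, are due to Boyd and Chua~\cite{BC}. We use storage functions in the sense of Willems~\cite{Willems}, and the idea that processing can be reversible while only forgetting costs energy is that of Landauer and Bennett~\cite{Landauer,Bennett}. To keep concentrations away from zero we use a lemma and a method from the recent proof of the persistence conjecture~\cite{OpenAI}; see also~\cite{Craciun,LNWH}.

\section{Setup}
\label{sec:setup}

\subsection{Closed networks}

We follow the notation of~\cite{GMPP}. Let $\sS$ be a finite set of species and $\sR$ a finite set of reversible reactions, with non-negative stoichiometric vectors $\alpha_r$ and $\beta_r$. Let $\sN$ be the matrix with columns $\sN_r=\alpha_r-\beta_r$. For positive parameters $(\overline c,k)$, mass-action kinetics with detailed balance reads
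\begin{equation}
\label{eq:ode}
\dot c=-\sN\sK(c),\qquad \sK_r(c)=k_r\bigl[(c/\overline c)^{\alpha_r}-(c/\overline c)^{\beta_r}\bigr].
\end{equation}

\begin{definition}[Closed networks]
A network~\eqref{eq:ode} is \emph{closed} if it conserves mass, that is, if $\sN^T\mathsf m=0$ for some strictly positive vector $\mathsf m$. It is a \emph{binding network} if every reaction has the form $A+B\leftrightharpoons C$.
\end{definition}

The rate of dissipation, or entropy production, is
\[
\sigma(c)=\sum_{r\in\sR}\sK_r(c)\,\sN_r\cdot\log(c/\overline c)\ \geq0 .
\]
The free energy of a single species at concentration $c$, relative to an equilibrium value $c'$, is
\[
\eta(c,c')=c\log(c/c')-c+c'\ \geq 0.
\]

\subsection{Inputs and fading memory}

Fix $a,L\in(0,\infty)$ and $V\in[a,\infty]$. An \emph{input} is a function $v:\R\to[-a,a]$ that has Lipschitz constant at most $L$, has total variation at most $V$, and vanishes at all sufficiently early times. Its \emph{history} at time $t$ is the function $v_t(s)=v(t+s)$, $s\leq0$.

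Let $\sU_0$ be the set of all histories, and $\sU$ its closure under locally uniform convergence on $(-\infty,0]$. By the Arzel\`a--Ascoli theorem $\sU$ is a compact metrizable space. For a history $v$ define
\[
(T_\tau v)(s)=v\bigl(\min\{s+\tau,0\}\bigr),\qquad \overline v(s)= v(0).
\]
Thus $T_\tau v$ is the history after the input has been held fixed for a further time $\tau$. The maps $T_\tau$ form a continuous semiflow on $\sU$ that preserves $\sU_0$, and $T_\tau v\to\overline v$ as $\tau\to\infty$, uniformly in $v$.

A causal, time-invariant input-output map is the same thing as a function of the history.

\begin{definition}[Fading memory, \cite{BC}]
A function on $\sU_0$ has \emph{fading memory} if it extends to a continuous function on $\sU$. We use the same symbol for the extension, and write $\|\cdot\|$ for the supremum norm on $\sU_0$.
\end{definition}

\begin{example}{A}
For a gain $S>0$ and an adaptation time $t_*>0$, let
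\[
H(v)=S\Bigl(v(0)-\frac1{t_*}\int_{-\infty}^0e^{s/t_*}v(s)\,ds\Bigr).
\]
This function has fading memory. Below, $v$ and $H$ are logarithms of concentrations, so $H$ describes an ideal adaptive sensor. It multiplies a sudden relative change by $S$, it does so equally at every background level, and it returns exactly to rest.
\end{example}

\subsection{Response and dissipation}

Choose an input species $i$ and an output species $o\neq i$. Multiplying $\overline c$ and $k$ by a common factor does not change the evolution of $c/\overline c$, so we normalize $\overline c_o=1$. Energies are then measured in units of $k_BT$ per output molecule at rest.

\begin{quote}
\textbf{The experiment.} Start a closed network at its equilibrium $\overline c$. Impose $c_i(t)=\overline c_i\,e^{v(t)}$, and let all other concentrations follow~\eqref{eq:ode}.
\end{quote}

Write $c(v)$ for the state at the end of the history $v\in\sU_0$.

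\begin{definition}[Behaviour]
The \emph{response}, the \emph{dissipation rate}, and the \emph{residual dissipation} of a closed network are the functions
\[
H^*(v)=\log c_o(v),\qquad \Sigma^*(v)=\sigma(c(v)),\qquad D^*(v)=\int_0^\infty\Sigma^*(T_\tau v)\,d\tau .
\]
A triple $(H,\Sigma,D)$ of functions on $\sU_0$ is \emph{attainable} if it is a uniform limit of triples $(H^*,\Sigma^*,D^*)$ of closed networks.
\end{definition}

The residual dissipation is the amount still to be dissipated if the input stops moving now. Since $\sU_0$ contains histories of every length, approximation in $\|\cdot\|$ is uniform in time.

\section{Results: The constraints on a closed network}
\label{sec:constraints}

\begin{theorem}[Characterization of attainable behaviour]
\label{th:main}
Let $V<\infty$. A triple $(H,\Sigma,D)$ is attainable if and only if
\begin{itemize}
\item[(C1)] $H$, $\Sigma$, and $D$ have fading memory, and $H(0)=0$;
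\item[(C2)] $\Sigma\geq0$ and $D(v)=\int_0^\infty\Sigma(T_\tau v)\,d\tau$ for all $v\in\sU$;
\item[(C3)] $D(v)\geq\eta\bigl(e^{H(v)},e^{H(\overline v)}\bigr)$ for all $v\in\sU$.
\end{itemize}
These conditions are sufficient also when $V=\infty$, and the approximating networks can always be taken to be closed binding networks.
\end{theorem}

Conditions (C2) and (C3) express the second law. Dissipation is non-negative, and free energy that is visible in the output must be dissipated on the way back to equilibrium. The content of the theorem is that there is no further constraint.

Given (C1), condition (C2) is equivalent to
\begin{equation}
\label{eq:C2}
\Sigma\geq0,\qquad D(\overline v)=0,\qquad D(v)-D(T_\tau v)=\int_0^\tau\Sigma(T_sv)\,ds\quad(\tau\geq0),
\end{equation}
and it implies $\Sigma(\overline v)=0$. In this form all three conditions clearly survive uniform limits. For necessity it is therefore enough to verify them for a single closed network, which we do in the remainder of this section.

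We use the following known result.

\begin{lemma}[{\cite[Section~2]{OpenAI}; also \cite[Proposition~3.5]{LNWH}}]
\label{lem:affine}
Let $E:[-1,1]^n\to(0,\infty)$ be any function. There are finitely many slopes $g_\ell\in[-1,1]^n$ and offsets $b_\ell(\vartheta)$ such that the following holds for all sufficiently small $\vartheta>0$ and all $p\in[-1,1]^n$. If the index $\ell$ minimizes $g_\ell\cdot c+b_\ell(\vartheta)$ at $c=(\vartheta^{p_1},\dots,\vartheta^{p_n})$, then $|p-g_\ell|_\infty<E(g_\ell)$.
\end{lemma}

A prime will denote the omission of the input coordinate $i$, and $W=\range(\sN')$.

\begin{lemma}[Relaxation]
\label{lem:relax}
Consider a closed network. There is a compact convex set $\sC\subset\overline c'+W$ of positive concentrations that contains $\overline c'$ and is forward invariant under every continuous $v$ with $|v|\leq a$. For each constant $v\in[-a,a]$, all solutions in $\sC$ converge to one equilibrium $\hat c$, which is linearly stable within $\overline c'+W$. Moreover, for every $V\leq\infty$ and $v\in\sU_0$,
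\begin{equation}
\label{eq:D}
D^*(v)=\sum_{s\neq i}\eta\bigl(c_s(v),\hat c_s\bigr),
\end{equation}
where $\hat c$ is the equilibrium for the constant input $v(0)$.
\end{lemma}

\begin{proof}
The construction of $\sC$ is that of~\cite{OpenAI}; we check that it tolerates a varying input. Let $n=|\sS|-1$. Choose $E\leq1/2$ such that $|p-g|_\infty<E(g)$ implies
\[
|(p-g)\cdot w|\leq\tfrac12|g\cdot w|
\]
whenever $w$ is a column of $\sN'$ or a coordinate vector and $g\cdot w\neq0$. Apply Lemma~\ref{lem:affine}, take $\vartheta$ small, and put $F(c')=\min_\ell\,(g_\ell\cdot c'+b_\ell)$.

Let $c'=\vartheta^p$ with $p\in[-1,1]^n$, and let $\ell$ be minimizing at $c'$. The flux $\sK_r$ has the sign of
\[
\sN_r\cdot\log(c/\overline c)=(\sN_r'\cdot p)\log\vartheta+O(1),
\]
where the error is uniform in $|v|\leq a$. If $g_\ell\cdot\sN_r'\neq0$ and $\vartheta$ is small, this sign is opposite to that of $g_\ell\cdot\sN_r'$. Hence $g_\ell\cdot\dot c'\geq0$. So $F$ does not decrease along a solution while it is in the box $[\vartheta,1/\vartheta]^n$.

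At $\overline c'$ the exponent $p$ tends to zero with $\vartheta$, so a minimizing slope there must vanish. Call its offset $b$; then $F\leq b$ everywhere. The set $\{F=b\}=\{F\geq b\}$ is closed and convex and contains $\overline c'$. At its points in the box the zero slope is minimizing, so $|p|_\infty<1/2$. By convexity the set lies in the interior of the box. It is therefore invariant, and we let $\sC$ be its intersection with $\overline c'+W$.

Now let $v$ be constant. The state with components $\overline c_s\exp(v\,\mathsf m_s/\mathsf m_i)$ has the imposed input concentration and balances every reaction. So the equations for $c'$ again satisfy detailed balance. By~\cite{HJ} they have exactly one positive equilibrium $\hat c$ in $\overline c'+W$, and it balances every reaction. The sum in~\eqref{eq:D} has time derivative $-\sigma$, which vanishes in $\sC$ only at $\hat c$. LaSalle's principle gives convergence, and integration gives~\eqref{eq:D}. Finally, the Jacobian at $\hat c$ is $-\sN'\diag(\hat k)\sN'^{\,T}\diag(1/\hat c)$ with $\hat k>0$. On $W$ it is self-adjoint and negative definite for the inner product with weights $1/\hat c_s$.
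\end{proof}

The next lemma does not use detailed balance, and we will apply it again in Section~\ref{sec:driven}.

\begin{lemma}[Monostability gives fading memory]
\label{lem:fading}
Let $\dot c=f(c,v)$ be a smooth system on an open subset of an affine space. Let $\sC$ be a compact convex set that is forward invariant under every continuous $v$ with $|v|\leq a$. Suppose that for each constant $v\in[-a,a]$ all solutions in $\sC$ converge to one linearly stable equilibrium $\hat c(v)$. Start the system at $\hat c(0)$. If $V<\infty$, then the state $c(v)$ has fading memory, and $c(\overline v)=\hat c(v(0))$.
\end{lemma}

\begin{proof}
Fix $c_0\in\sC$ and a constant input $v_0$. In a suitable norm, a small ball around $\hat c(v_0)$ is invariant for all constant inputs near $v_0$, and the flow contracts exponentially on it. Solutions starting near $c_0$ enter this ball by a common time. By compactness of $\sC\times[-a,a]$ there is thus a time $t_0$ such that, for every constant input, the time-$t_0$ map has derivative of norm at most $1/4$ on $\sC$.

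By continuous dependence and convexity, there is $\theta>0$ such that the time-$t_0$ map is $\frac12$-Lipschitz on $\sC$ for every input that oscillates by at most $\theta$ during that time. For arbitrary inputs, Gronwall's inequality makes it $K$-Lipschitz in the state and in the input, for some $K\geq1$.

Let $v,\tilde v\in\sU_0$ and $I_j=[-(j+1)t_0,-jt_0]$, and let $e_j$ be the distance between the two states at time $-jt_0$. Then $e_j=0$ for large $j$, and
\[
e_j\leq\ell_j\,e_{j+1}+K\sup_{I_j}|v-\tilde v| .
\]
Here $\ell_j=1/2$, except on at most $V/\theta$ intervals where $v$ oscillates by more than $\theta$ and $\ell_j=K$. Therefore
\[
e_0\leq K(2K)^{V/\theta}\sum_{j\geq0}2^{-j}\sup_{I_j}|v-\tilde v| .
\]
The sum is a metric for $\sU$, so $c$ extends continuously. Letting $\tau\to\infty$ in $c(T_\tau v)$ gives the last claim.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:main}]
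By the two preceding lemmas, $c(v)$ and $\hat c=c(\overline v)$ are continuous on $\sU$, with values in a compact set of positive concentrations. Together with~\eqref{eq:D} this gives (C1) and $D^*(\overline v)=0$. The remaining parts of~\eqref{eq:C2} hold on $\sU_0$ by definition, and on $\sU$ by continuity. Keeping only the term $s=o$ in~\eqref{eq:D} gives (C3).
\end{proof}

\section{Results: Networks with prescribed behaviour}
\label{sec:construction}

\subsection{The construction theorem and its consequences}

In this section $V=\infty$ is allowed. For a triple that satisfies (C1) and (C2), we measure the failure of (C3) by the \emph{deficit}
\[
\Delta=\max_{v\in\sU}\Bigl[\eta\bigl(e^{H(v)},e^{H(\overline v)}\bigr)-D(v)\Bigr]\ \geq0 .
\]

\begin{theorem}[Construction]
\label{th:construction}
Let $(H,\Sigma,D)$ satisfy {\rm(C1)} and {\rm(C2)}, with deficit $\Delta$. For every $\e>0$ there is a closed binding network with
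\[
\|H^*-H\|\leq\e,\qquad\|\Sigma^*-\Sigma\|\leq\e,\qquad\|D^*-D\|\leq\Delta+\e .
\]
\end{theorem}

The case $\Delta=0$ completes the proof of Theorem~\ref{th:main}. The choice $\Sigma=D=0$ gives the first consequence.

\begin{corollary}[No minimal rate of dissipation]
\label{cor:rate}
Let $H$ have fading memory, with $H(0)=0$. For every $\e>0$ there is a closed binding network with $\|H^*-H\|\leq\e$ whose dissipation rate is at most $\e$, at all times and for all inputs.
\end{corollary}

The total dissipation does have a minimum. It is given by the function
\[
D_H(v)=\sup_{\tau\geq0}\ \eta\bigl(e^{H(T_\tau v)},e^{H(\overline v)}\bigr).
\]

\begin{corollary}[The exact cost of a response]
\label{cor:cost}
Let $H$ have fading memory, with $H(0)=0$, and let $0<\e\leq1$.
\begin{enumerate}
\item Every closed network with $\|H^*-H\|\leq\e$ has $D^*\geq D_H-K\e$, where $K$ depends only on $H$. Some closed binding network has $\|H^*-H\|\leq\e$ and $\|D^*-D_H\|\leq\e$.
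\item Let $v$ be an input that is zero for $t\leq0$ and constant for $t\geq t_1$, with $v(t)\neq v(t_1)$ for almost all $t\in(0,t_1)$. Then
\[
\lim_{\e\to0}\ \inf\Bigl\{\int_0^\infty\sigma\,dt\ :\ \text{closed networks with }\|H^*-H\|\leq\e\Bigr\}=D_H(v_{t_1}).
\]
\end{enumerate}
\end{corollary}

\begin{example}{A (continued)}
By Corollary~\ref{cor:rate}, the ideal sensor can be approximated for any gain, any adaptation time, and any input range $[e^{-a},e^a]$, at an arbitrarily small dissipation rate.

Let the input rise linearly from $0$ to $v_1$ in time $t_1$. The response peaks at time $t_1$, with value $H_1=Sv_1(t_*/t_1)(1-e^{-t_1/t_*})$. The least total dissipation is therefore
\[
\eta(e^{H_1},1)=H_1e^{H_1}-e^{H_1}+1 .
\]
A transient doubling of the output costs $2\log2-1\approx0.39$ times $k_BT$ per output molecule, however fast and precise the return to rest.
\end{example}

\begin{example}{B}
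The pure delay $H(v)=v(-1)$ has fading memory. So does convolution with any integrable kernel, for instance a weakly damped sine. Reversible binding reactions that start at equilibrium can thus act as a delay line or as a sharply tuned resonator.
\end{example}

The network of Theorem~\ref{th:construction} works as follows. Species $Z_1,\dots,Z_m$ record the past of the input. Their concentrations are so low that their dissipation is negligible. The output is made to follow a function of these records, and the free energy needed for this is kept in a store $R^-\leftrightharpoons R^+$. A large, fast pool $Q$ follows the input with a tiny offset. Through this offset, work passes almost reversibly between the input and the store.

We first choose the function to be followed, and then write down a differential equation for these species.

\subsection{Reduction to finitely many variables}

For $v\in\sU$ put
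\[
x(v)=e^{v(0)},\qquad z_j(v)=\int_{-\infty}^0je^{js}e^{v(s)}\,ds\quad(j\geq1).
\]
These functions are continuous. They separate the points of $\sU$, as one sees by substituting $t=e^s$ and using the density of polynomials in $t$. In particular, $z_j(v)=x(v)$ for all $j$ only if $v$ is constant. Along an input we have $\dot z_j=j(x-z_j)$.

For a given $m$ let $M=(x,z_1,\dots,z_m)$ and $\sM=M(\sU)$. We write points of $\R^{1+m}$ as $(q,z)$, and set $d_j=q-z_j$. Then $M\circ T_\tau=\varphi_\tau\circ M$, where $\varphi_\tau$ is the flow of $\dot q=0$, $\dot z_j=jd_j$.

A \emph{buffer function} is a quotient $h=\mathsf b/\mathsf a$ of two polynomials of the same degree, with strictly positive coefficients and $\mathsf a(1)=\mathsf b(1)=1$. Every positive continuous function on $[e^{-a},e^a]$ with value $1$ at $1$ is a uniform limit of buffer functions. This is Bernstein's theorem in the variable $x/(1+x)$, followed by normalization.

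Given a buffer function $h$ and a number $N>0$, define, for $y\in(0,\infty)\times(-N,N)$,
\[
\Theta(y_2)=\eta(N+y_2,N)+\eta(N-y_2,N),\qquad \Pi(y,x)=\eta(y_1,h(x))+\Theta(y_2).
\]
This will be the joint free energy of the output and the store. The function $\Pi(\cdot,x)$ has a positive definite Hessian and is minimal at $(h(x),0)$. The function $\Theta$ maps $[0,N)$ increasingly onto $[0,2N\log2)$.

\begin{lemma}
\label{lem:finite}
Let $(H,\Sigma,D)$ be as in Theorem~\ref{th:construction}, and let $\e>0$. There are $m$, $N$, a buffer function $h$, and a smooth map $\Phi$ from a neighbourhood of $\sM$ to $(0,\infty)\times(-N,N)$, such that the functions
\[
\Psi(q,z)=\Pi\bigl(\Phi(q,z),q\bigr),\qquad \Gamma(q,z)=-\sum_{j=1}^m jd_j\,\partial_{z_j}\Psi(q,z)
\]
have the following properties:
\begin{itemize}
\item[(a)] $\Phi=(h(q),0)$ whenever $|d|$ is smaller than some fixed positive number;
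\item[(b)] $\Gamma\geq0$;
\item[(c)] $\|\log\Phi_1\circ M-H\|\leq\e$, $\ \|\Gamma\circ M-\Sigma\|\leq\e$, and $\|\Psi\circ M-D\|\leq\Delta+\e$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $\e\leq1$, and it suffices to prove (c) with $\e$ replaced by a multiple of $\e$ that depends only on $H$.

The functions $|H(v)-H(\overline v)|$, $\Sigma$, and $D$ are continuous and vanish on constant histories. By compactness there are $m_0$ and $\rho_0>0$ such that all three are at most $\e$ wherever
\[
\rho:=(d_1^2+\dots+d_{m_0}^2)^{1/2}\leq3\rho_0 .
\]
Along $\varphi_\tau$ we have $-m_0\rho\leq\dot\rho\leq-\rho$. Choose $\tau_0$ such that $\rho\leq2\rho_0$ on $T_{\tau_0}\sU$.

By the Stone--Weierstrass theorem, there are $m\geq m_0$ and polynomials $F_1,F_2$ with
\[
\|F_1\circ M-H\|\leq\e,\qquad\|F_2^2\circ M-\Sigma\|\leq\e/(1+\tau_0).
\]
Choose $h$ with $|\log h(x(v))-H(\overline v)|\leq\e$ for all $v$. Let $\chi=\chi(\rho)\in[0,1]$ be smooth, with $\chi=0$ for $\rho\leq2\rho_0$ and $\chi=1$ for $\rho\geq3\rho_0$. Define
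\[
\log\Phi_1=(1-\chi)\log h(q)+\chi F_1,\qquad \Psi_1=\int_0^\infty(\chi F_2^2)\circ\varphi_\tau\,d\tau .
\]
The integral extends over a locally bounded interval, so $\Psi_1$ is smooth. It vanishes for $\rho\leq2\rho_0$, and it decays along $\varphi_\tau$ at the rate $\chi F_2^2$.

On $\sU$, the functions $\log\Phi_1$, $\chi F_2^2$, and $\Psi_1$ are within $2\e$ of $H$, $\Sigma$, and $D$, respectively. For the last of these, note that replacing $\chi F_2^2$ by $\chi\Sigma$ changes the integral by at most $\e$. Moreover, $\int_0^\infty((1-\chi)\Sigma)(T_\tau v)\,d\tau$ is at most the value of $D$ at the first time that $\rho\leq3\rho_0$, and hence at most $\e$. Consequently
\[
\eta(\Phi_1,h(q))\leq\Psi_1+\Delta+K\e\qquad\text{on }\sM,
\]
with $K$ depending only on $H$.

We now add a reserve of energy that covers this shortfall and leaks very slowly. Put $E=\Delta+(K+1)\e$ and choose $N>E+\max_\sM\Psi_1$. Let $b(\rho)$ be smooth and non-decreasing, with $b=0$ near $\rho=0$ and $\Theta(b)=E$ for $\rho\geq\rho_0$. By spreading its increase over a long interval of $\log\rho$, we arrange that $m_0\rho\,\frac d{d\rho}\Theta(b(\rho))\leq\e$. Set
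\[
\Psi=\Psi_1+\Theta(b(\rho)),\qquad\Phi_2=\Theta^{-1}\bigl(\Psi-\eta(\Phi_1,h(q))\bigr)\in[0,N).
\]
Where $\rho<2\rho_0$ we have $\Phi_2=b(\rho)$, which is smooth. At points of $\sM$ with $\rho>\rho_0$ the argument of $\Theta^{-1}$ lies in $[\e,N)$, so $\Phi_2$ is smooth near these points too.

Then $\Psi=\Pi(\Phi,q)$, and (a) holds. The decay rate $\Gamma$ of $\Psi$ equals $\chi F_2^2$ plus a term in $[0,\e]$. This gives (b) and (c).
\end{proof}

\subsection{A dissipative model system}
\label{subsec:model}

Fix the objects of Lemma~\ref{lem:finite}. Let $\sM'$ be a compact neighbourhood of $\sM$ that lies in the positive orthant and in the domain of $\Phi$. We introduce parameters $\mu,\delta\in(0,1]$ and $C,k\geq1$. For the rest of this section, $K$ and the constants in $O(\cdot)$ do not depend on these four parameters.

The state of the model is $\zeta=(q,z,y)$. Its free energy at the input level $x=e^v$ is
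\begin{equation}
\label{eq:G}
G(\zeta,x)=C\eta(q,x)+\mu\sum_{j=1}^m\eta(z_j,x)+\Pi(y,x).
\end{equation}
Put
\[
s=\log(q/x),\qquad\omega=y-\Phi(q,z),\qquad p=Cs+\nabla_y\Pi(y,x)\cdot\partial_q\Phi(q,z).
\]
Thus $p$ is the derivative of $G$ with respect to $q$ in the coordinates $(q,z,\omega)$. In these coordinates we define a vector field $f(\zeta,x)$ by
\begin{equation}
\label{eq:model}
\dot q=-kp,\qquad\dot z_j=jd_j,\qquad\dot\omega=-\omega .
\end{equation}
We consider it on the compact set
\[
\sD=\bigl\{(\zeta,x):\ (q,z)\in\sM',\ |\omega|\leq\omega_0,\ |s|\leq\omega_0,\ |\log x|\leq a\bigr\}.
\]
The number $\omega_0$ is always taken below a fixed bound that keeps $y$ in a compact subset of the domain of $\Pi$. The \emph{rest point} is $q=z_j=y_1=x=1$, $y_2=0$. There $s$, $d$, $\omega$, and $p$ all vanish.

\begin{lemma}[The model obeys the second law]
\label{lem:dissipative}
For each $\mu$ there are $\omega_0>0$ and $C_0$ such that the following holds for all $C\geq C_0$ and $k\geq1$. On $\sD$ we have $\nabla_\zeta G\cdot f\leq0$, with equality only where $f=0$. Moreover,
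\begin{equation}
\label{eq:power}
-\nabla_\zeta G\cdot f=kp^2+\Gamma(q,z)+O(\mu+|s|+|\omega|).
\end{equation}
\end{lemma}

\begin{proof}
By (a), both $\partial_z\Phi$ and $\nabla_y\Pi(\Phi,q)$ vanish for small $|d|$, so both are $O(|d|^2)$ on $\sM'$. Also
\begin{equation}
\label{eq:gradPi}
\nabla_y\Pi(y,x)=\nabla_y\Pi(\Phi,q)+O(|s|+|\omega|),
\end{equation}
and $\Gamma=-\sum_j jd_j\,\nabla_y\Pi(\Phi,q)\cdot\partial_{z_j}\Phi$. Differentiating $G$ along~\eqref{eq:model} at fixed $x$ therefore gives
\[
-\nabla_\zeta G\cdot f=kp^2+\mu\sum_j jd_j\Bigl(\log\frac q{z_j}-s\Bigr)+\Gamma+\omega\cdot\nabla_y\Pi(y,x)+O\bigl(|d|^2(|s|+|\omega|)\bigr).
\]
This proves~\eqref{eq:power}.

Next, $d_j\log(q/z_j)\geq d_j^2/K$. By uniform convexity of $\Pi$ in $y$,
\[
\omega\cdot\nabla_y\Pi(y,x)\geq|\omega|^2/K-K|\omega|\,(|s|+|d|^2).
\]
Since $\Gamma\geq0$, we obtain, for a suitable $K\geq1$,
\[
-\nabla_\zeta G\cdot f\geq kp^2+\frac{\mu|d|^2+|\omega|^2}K-K(\mu|d|+|\omega|)|s|-K|d|^2(|s|+|\omega|).
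\]
Take $\omega_0\leq\mu/(8K^2)$. Then the last term is at most $\mu|d|^2/(4K)$ in size, and Young's inequality yields
\[
-\nabla_\zeta G\cdot f\geq kp^2+\frac{\mu|d|^2+|\omega|^2}{2K}-2K^3s^2 .
\]
By~\eqref{eq:gradPi} and the definition of $p$ we have $Cs=p+O(|s|+|d|+|\omega|)$. For $C$ large in terms of $\mu$, the term in $s^2$ can therefore be absorbed:
\[
-\nabla_\zeta G\cdot f\geq\frac k2p^2+\frac{\mu|d|^2+|\omega|^2}{4K}.
\]
The right-hand side vanishes only if $p$, $d$, and $\omega$ vanish, and then $f=0$.
\end{proof}

\begin{lemma}[The model tracks its target]
\label{lem:tracking}
Let $C$ be sufficiently large and $\delta$ sufficiently small, both in terms of $\mu$. Let $v$ be an input and $x=e^v$. Suppose that a $C^1$ curve $\zeta(t)$ starts at the rest point before $v$ leaves zero, and satisfies $|\dot\zeta-f(\zeta,x)|\leq\delta$ as long as $(\zeta,x)\in\sD$. Then $(\zeta,x)$ never leaves $\sD$, and at all times
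\[
|p|\leq\frac Kk,\qquad|s|\leq\frac KC,\qquad|\omega|\leq K\delta,\qquad|(q,z)-M(v_t)|\leq K\Bigl(\frac1C+\delta\Bigr).
\]
\end{lemma}

\begin{proof}
We argue up to the first exit time. Until then~\eqref{eq:model} holds with errors $O(\delta)$, which gives the bound on $\omega$.

In the coordinates $(q,z,\omega,x)$ we have $\partial_qp=C/q+O(1)$, and all other first derivatives of $p$ are $O(C)$. The velocities of $z$, $\omega$, and $x$ are $O(1)$. Hence
\[
\dot p=-k\bigl(C/q+O(1)\bigr)p+O(C).
\]
Since $p$ starts at zero and $C$ is large, $|p|\leq K/k$. The bound on $s$ follows from $Cs=p+O(1)$.

Finally, the difference $e_j=z_j-z_j(v_t)$ starts at zero and satisfies $\dot e_j=-je_j+j(q-x)+O(\delta)$. This gives the last bound. For large $C$ and small $\delta$, these bounds keep $(q,z)$ in the interior of $\sM'$ and keep $|s|$ and $|\omega|$ below $\omega_0$. So there is no exit.
\end{proof}

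\subsection{From the model to a network}

The remaining step is that any vector field which decreases $G$ can be imitated by binding reactions. We prove this in Section~\ref{sec:enzymes}.

\begin{proposition}[Realization]
\label{prop:real}
Let $G$ be of the form~\eqref{eq:G}, and let $\sD$ be a compact subset of its domain that contains the rest point. Let $f$ be continuous on $\sD$, with $\nabla_\zeta G\cdot f\leq0$ and with equality only where $f=0$. For each $\delta>0$ there is a closed binding network with the following properties.

Its species are the input $X$, the output $Y$, species $Q$, $Z_1,\dots,Z_m$, $R^+$, $R^-$, and auxiliary species. We have $\overline c_Q=C$, $\overline c_{Z_j}=\mu$, $\overline c_Y=1$, and $\overline c_{R^\pm}=N$. Put
\[
q=c_Q/C,\qquad z_j=c_{Z_j}/\mu,\qquad y=(c_Y,\,c_{R^+}-N).
\]
Then for every input, as long as $(\zeta,x)$ remains in $\sD$:
\begin{itemize}
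\item[(i)] $|\dot\zeta-f|\leq\delta$, $\ |\sigma+\nabla_\zeta G\cdot f|\leq\delta$, and $|c_{R^-}-(N-y_2)|\leq\delta$;
\item[(ii)] any two states $c,\tilde c$ reached in this way, with the same value of $x$, satisfy $\sum\eta(c_s,\tilde c_s)\leq\delta$, where the sum runs over the auxiliary species.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:construction}]
Apply Lemma~\ref{lem:finite} with $\e/2$. Choose $\mu$ small, then $C$ and $k$ large, then $\delta$ small, and write $\gamma=\mu+1/C+1/k+\delta$. By Lemma~\ref{lem:dissipative} we can apply Proposition~\ref{prop:real} to the field~\eqref{eq:model}.

By Lemma~\ref{lem:tracking}, the resulting network never leaves $\sD$, and $y=\Phi(M(v))+O(\gamma)$. Together with~\eqref{eq:power} and $kp^2=O(1/k)$, this gives
\[
H^*=\log\Phi_1\circ M+O(\gamma),\qquad\Sigma^*=\Gamma\circ M+O(\gamma).
\]

We compute $D^*(v)$ from~\eqref{eq:D}. The equilibrium $\hat c$ is the limit of the states $c(T_\tau v)$, so it satisfies the same estimates, with $M(\overline v)=(x,\dots,x)$ in place of $M(v)$. In particular $\hat q=x+O(1/C)$ and $\hat y=(h(x),0)+O(\gamma)$. The contributions to~\eqref{eq:D} are then as follows:
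\begin{itemize}
\item $Q$ contributes $C\eta(q,\hat q)=O(1/C)$;
\item the $Z_j$ contribute $O(\mu)$, and the auxiliary species at most $\delta$;
\item $Y$, $R^+$, and $R^-$ together contribute $\Pi(y,x)+O(\gamma)=\Psi(M(v))+O(\gamma)$.
\end{itemize}
So $D^*=\Psi\circ M+O(\gamma)$. Since $\gamma$ can be made arbitrarily small, Lemma~\ref{lem:finite}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
For any closed network and any history $u\in\sU_0$, equation~\eqref{eq:D} gives
\[
D^*(u)\geq D^*(T_\tau u)\geq\eta\bigl(c_o(T_\tau u),\hat c_o\bigr),\qquad\log\hat c_o=\lim_{\tau\to\infty}H^*(T_\tau u).
\]
If $\|H^*-H\|\leq\e$, then $D^*\geq D_H-K\e$. This is the lower bound in part (1). It also gives the lower bound in part (2), because the total dissipation is at least $D^*(v_{t_1})$.

The function $D_H$ is continuous, since $T_\tau u\to\overline u$ uniformly. It vanishes on constant histories and does not increase along $T_\tau$. For $\theta>0$ the pair
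\[
\Sigma_1=\frac{D_H-D_H\circ T_\theta}\theta,\qquad D_1=\frac1\theta\int_0^\theta D_H\circ T_\tau\,d\tau\ \leq D_H
\]
therefore satisfies~\eqref{eq:C2}. As $\theta\to0$, $D_1$ converges uniformly to $D_H$, so the deficit of $(H,\Sigma_1,D_1)$ tends to zero. Theorem~\ref{th:construction} now gives part (1).

For the upper bound in part (2), let $\e'\in(0,\e]$ and fix $\theta$ so that this deficit is at most $\e'$. Apply Lemma~\ref{lem:finite} to $(H,0,0)$ with accuracy $\e'$, and put $\Sigma_2=\Gamma\circ M$ and $D_2=\Psi\circ M$. This pair satisfies~\eqref{eq:C2}, and $\Sigma_2\leq\e'$. Its deficit is $O(\e')$, because $\Psi\geq\eta(\Phi_1,h(q))$.

Let $\phi:[-a,a]\to[0,1]$ be continuous, with $\phi(v(t_1))=1$, and define
\[
(\Sigma,D)(u)=\phi(u(0))\,(\Sigma_1,D_1)(u)+\bigl(1-\phi(u(0))\bigr)\,(\Sigma_2,D_2)(u).
\]
Since $T_\tau$ does not change $u(0)$, this pair also satisfies~\eqref{eq:C2}, with deficit $O(\e')$. The network that Theorem~\ref{th:construction} provides for it, with accuracy $\e'$, has
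\[
\int_0^\infty\sigma\,dt=\int_0^{t_1}\Sigma^*(v_t)\,dt+D^*(v_{t_1})\leq\|\Sigma_1\|\int_0^{t_1}\phi(v(t))\,dt+D_H(v_{t_1})+O(\e').
\]
By the assumption on $v$, the integral of $\phi(v(t))$ tends to zero as the support of $\phi$ shrinks to the point $v(t_1)$. Since $\e'$ was arbitrary, part (2) follows.
\end{proof}

\section{Enzymes and the proof of Proposition~\ref{prop:real}}
\label{sec:enzymes}

A catalyst cannot change the direction of a reaction, but it can set the speed. We give each of many downhill reactions its own enzyme, and let regulatory sites on that enzyme switch it on in the right part of the state space. This is a chemical counterpart of the fact that a vector field with a strict Lyapunov function is a gradient field~\cite{BCF}. The elimination of fast intermediates of low concentration is classical~\cite{GS}. We need it uniformly in time, and the following standard estimate provides this.

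\begin{lemma}[Fast chains]
\label{lem:chain}
Consider a Markov chain on a finite connected graph. Assume that the rates along each edge, in both directions, are smooth positive functions of a parameter $u$, which we restrict to a compact set. Let $\mathsf Q(u)$ be the generator, acting on distributions, and $\pi(u)$ the stationary distribution. Suppose that
\[
\dot P=\lambda\,\mathsf Q(u(t))P+g(t),\qquad|\dot u|,\ |P|,\ |g|\leq K_0,
\]
and that $P$ is initially a multiple of $\pi(u)$. Then $|P-(\mathbf 1\cdot P)\,\pi(u)|\leq K/\lambda$ at all times, where $K$ depends only on the chain, the compact set, and $K_0$.
\end{lemma}

\begin{proof}
The vector $e=P-(\mathbf 1\cdot P)\pi(u)$ starts at zero and satisfies $\dot e=\lambda\mathsf Qe+\tilde g$, where $\tilde g$ is bounded and has zero sum. Over any time interval of length $1/\lambda$, the propagator of $\lambda\mathsf Q$ is a stochastic matrix whose entries are bounded below by a fixed positive number. It therefore contracts vectors of zero sum by a fixed factor in $\ell^1$. Duhamel's formula gives the claim.
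\end{proof}

\subsection{Receptors and moves}

The network depends on one large parameter $\Omega$. Write $h=\mathsf b/\mathsf a$, with coefficients $\mathsf a_j$ and $\mathsf b_j$. We introduce receptor species $A_j$ and $B_j$, and the reactions
\[
A_j+X\leftrightharpoons A_{j+1},\qquad B_j+X\leftrightharpoons B_{j+1},
\]
with $\overline c_{A_j}=\Omega\mathsf a_j$, $\overline c_{B_j}=\Omega\mathsf b_j$, and $k_r=\Omega^3$. We think of $A_j$ as $B_j$ with one molecule of $Y$ attached.

We call $X$, $Q$, $Z_j$, $Y$, $R^\pm$, $A_0$, and $B_0$ the \emph{ligands}, and write $u$ for the vector of their relative concentrations $c_s/\overline c_s$. The value of $\overline c_X$ is arbitrary. The intended value of $u$ is
\[
u^*(\zeta,x)=\Bigl(x,\ q,\ z,\ y_1,\ 1\pm\frac{y_2}N,\ \frac1{\mathsf a(x)},\ \frac1{\mathsf b(x)}\Bigr),
\]
and the map $u^*$ is continuous and injective.

Consider the $m+3$ formal \emph{moves}
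\[
X\to Q,\qquad X\to Z_j,\qquad A_0\to B_0+Y,\qquad R^-\to R^+ .
\]
If they run at rates given by a vector $F$, then $\Lambda\dot\zeta=F$, where $\Lambda=\diag(C,\mu,\dots,\mu,1,1)$. A non-zero vector $w\in\Z^{m+3}$ defines a composite reaction: take $|w_l|$ copies of the $l$-th move, reversed if $w_l<0$. Its affinity is
\[
\sA_w(u)=\sum_{\text{reactants }s}\log u_s-\sum_{\text{products }s}\log u_s,
\]
where species are counted with multiplicity. Comparing with~\eqref{eq:G} we find
\begin{equation}
\label{eq:affinity}
\sA_w(u^*)=-w\cdot\xi,\qquad\xi:=\Lambda^{-1}\nabla_\zeta G=\Bigl(\log\frac qx,\ \log\frac{z_j}x,\ \log\frac{y_1}{h(x)},\ \log\frac{N+y_2}{N-y_2}\Bigr).
\end{equation}

\subsection{A regulated enzyme}

Fix $w$, and let $n\geq2$ be the total number of reactants and products of its composite reaction. Consider a cycle of states $l\in\Z/n\Z$. Starting from $l=0$, the steps of the cycle bind the reactants one by one, and then release the products one by one. Every step is reversible. Binding a ligand $s$ has rate $u_s$, and releasing it has rate $1$.

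Let $\pi^w(u)$ be the stationary distribution of this chain, and $J_w(u)$ the stationary current, which is the same in every step. The logarithms of the ratios of forward to backward flux add up around the cycle to $\sA_w(u)$. Hence $J_w$ has the sign of $\sA_w$, and the stationary dissipation rate is $J_w\sA_w$.

We now add regulatory sites. Fix an integer $I\geq1$. For $\bj\in\{0,\dots,I\}^{\text{ligands}}$ let
\[
W_\bj(u)=\prod_{s}\binom I{j_s}\frac{u_s^{\,j_s}}{(1+u_s)^I},
\]
and choose numbers $\kappa_\bj>0$. The enzyme has species $E_{\bj,l}$, with
\[
\overline c_{\bj,l}=\Omega^{-1}\,\overline P_{\bj,l},\qquad \overline P_{\bj,l}=W_\bj(\mathbf 1)/n,
\]
and two kinds of reactions:
\begin{itemize}
\item for each $\bj$, the binding and release steps of the cycle $E_{\bj,0},\dots,E_{\bj,n-1}$, each with $k_r=\kappa_\bj\overline P_{\bj,0}$;
\item for each ligand $s$ and each $\bj$ with $j_s<I$, the binding of $s$ to $E_{\bj,0}$ to form $E_{\bj+e_s,0}$, with $k_r=1$.
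\end{itemize}
All these reactions have the form $A+B\leftrightharpoons C$, and their kinetics is~\eqref{eq:ode}.

The total concentration of the enzyme is constant, so $P_{\bj,l}=\Omega\,c_{\bj,l}$ is a probability vector. Every flux is a linear function of $P$, with coefficients that depend on $u$ but not on $\Omega$. Thus $\dot P=\Omega\,\mathsf Q(u)P$ for a chain as in Lemma~\ref{lem:chain}. Its stationary distribution is
\[
P_{\bj,l}=W_\bj(u)\,\pi^w_l(u).
\]
Indeed, at this distribution every regulatory step is balanced and every cycle is stationary. In this state the enzyme carries out the composite reaction $w$ at the rate $\kappa(u)J_w(u)$, and it dissipates at the rate $\kappa(u)J_w(u)\sA_w(u)$, where
\begin{equation}
\label{eq:kappa}
\kappa(u)=\sum_\bj\kappa_\bj W_\bj(u).
\end{equation}

The $W_\bj$ are the Bernstein polynomials in the variables $u_s/(1+u_s)$. By the theorems of Tietze and Bernstein, every non-negative continuous function on a compact set of positive $u$ is a uniform limit of functions~\eqref{eq:kappa}.

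\subsection{Assembling the network}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
\emph{Choice of the enzymes.} Let $\delta'>0$, and consider a point of $\sD$ at which $f\neq0$. There $\xi\cdot\Lambda f<0$. Rays through integer points are dense, so there are $w\in\Z^{m+3}$ and $\lambda>0$ with
\[
w\cdot\xi<0,\qquad|\lambda w-\Lambda f|<\delta' .
\]
By~\eqref{eq:affinity}, $J_w(u^*)>0$ at this point. Hence a positive constant multiple of the field $J_w(u^*)\,w$ is within $\delta'$ of $\Lambda f$ on a neighbourhood of the point. Near a point at which $f=0$, the zero field has this property.

We combine finitely many of these local fields by a continuous partition of unity on $\sD$. Since $u^*$ is injective, the resulting non-negative coefficients are continuous functions on $u^*(\sD)$, and we approximate them by functions~\eqref{eq:kappa}. This gives finitely many enzymes, with data $(w_\ell,\kappa_\ell)$ independent of $\Omega$, for which the functions
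\[
F=\sum_\ell\kappa_\ell J_{w_\ell}\,w_\ell,\qquad\sigma_E=\sum_\ell\kappa_\ell J_{w_\ell}\sA_{w_\ell}
\]
satisfy
\begin{equation}
\label{eq:F}
|F(u^*)-\Lambda f|\leq2\delta',\qquad\sigma_E(u^*)=-\xi\cdot F(u^*)\qquad\text{on }\sD .
\end{equation}
The network consists of these enzymes and the receptors. Its auxiliary species are the enzyme and receptor species.

\emph{Conservation laws.} Assign to each species a composition in terms of basic units:
\begin{itemize}
\item $X$, $Q$, and $Z_j$ consist of one $X$-unit, $Y$ of one $Y$-unit, and $R^\pm$ of one $R$-unit;
\item $B_j$ consists of one $B$-unit and $j$ $X$-units, and $A_j$ has one $Y$-unit in addition;
\item an enzyme species consists of one unit specific to that enzyme, and the units of whatever it has bound.
\end{itemize}
Every move conserves all units, so the last rule is consistent around each cycle. Every reaction then conserves all units, and the network is closed.

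\emph{Estimates.} Let $\mathcal V$ be a compact neighbourhood of $u^*(\sD)$ in the positive orthant. We follow a solution as long as $(\zeta,x)\in\sD$ and $u\in\mathcal V$. Constants in $O(\cdot)$ may now depend on everything except $\Omega$, the input, and time.

All enzyme fluxes are $O(1)$, and the enzymes hold an amount $O(1/\Omega)$ of each unit. Conservation of the units $R$, $Y$, and $B$ gives
\[
c_{R^+}+c_{R^-}=2N+O(1/\Omega),\qquad\sum_jc_{A_j}=\Omega+O(1),\qquad\sum_jc_{B_j}=\Omega+O(1).
\]
The vector $P=(c_{A_j}/\Omega)_j$ satisfies $\dot P=\Omega^2\mathsf Q(x)P+O(1/\Omega)$, for a chain with stationary distribution $\mathsf a_jx^j/\mathsf a(x)$. By Lemma~\ref{lem:chain},
\begin{equation}
\label{eq:receptor}
\frac{c_{A_j}}{\overline c_{A_j}}=\theta_A\,\frac{x^j}{\mathsf a(x)}+O(\Omega^{-2}),
\end{equation}
where $\theta_A=1+O(1/\Omega)$ does not depend on $j$. The same holds for the $B_j$. Each receptor reaction thus has affinity $O(\Omega^{-2})$ and flux $O(\Omega)$, and the receptors dissipate at a rate $O(1/\Omega)$.

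It also follows that $\dot u=O(1)$ and $u=u^*(\zeta,x)+O(1/\Omega)$. So for large $\Omega$ the vector $u$ cannot reach the boundary of $\mathcal V$ while $(\zeta,x)\in\sD$.

Since $\dot u=O(1)$, Lemma~\ref{lem:chain} shows that each enzyme is within $O(1/\Omega)$ of its stationary distribution, whose entries are bounded below on $\mathcal V$. Only the enzymes change the concentrations of $Q$, $Z_j$, $Y$, and $R^+$. Therefore
\[
\Lambda\dot\zeta=F(u^*)+O(1/\Omega),\qquad\sigma=\sigma_E(u^*)+O(1/\Omega).
\]
By~\eqref{eq:F}, property (i) holds if we take $\delta'$ small and then $\Omega$ large.

For (ii), consider two states with the same $x$. By~\eqref{eq:receptor} the receptors contribute $\Omega\cdot O(\Omega^{-2})$ to the sum. The enzyme species have concentrations between two positive multiples of $1/\Omega$, so they contribute $O(1/\Omega)$. Thus (ii) also holds for large $\Omega$.
\end{proof}

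\section{Networks without detailed balance}
\label{sec:driven}

We can now say which responses need fuel. Combining Lemma~\ref{lem:fading} with Corollary~\ref{cor:rate} gives the following.

\begin{corollary}[Monostable systems have closed counterparts]
\label{cor:twin}
Let $V<\infty$. Consider any system that satisfies the hypotheses of Lemma~\ref{lem:fading}, with $\sC$ in the positive orthant and with response $\log(c_o/\hat c_o(0))$. For every $\e>0$ there is a closed binding network that reproduces this response within $\e$, at all times and for all inputs, and whose dissipation rate never exceeds $\e$.
\end{corollary}

The given system may be driven arbitrarily far from equilibrium, and its kinetics need not be mass action. Monostability cannot be dropped, as a classical switch shows.

\begin{example}{C}
Schl\"ogl's network~\cite{Schlogl} consists of $X\leftrightharpoons Y$ and a fuelled reaction $2Y\leftrightharpoons3Y$. For suitable rate constants,
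\[
\dot y=6(x-1)-(y-1)(y-2)(y-3).
\]
At $x=1$ both $y=1$ and $y=3$ are stable. Start at $y=1$, and apply a long pulse with $x=1.1$; we assume that $a$ and $V$ allow this. The pulse carries $y$ past $2$, and afterwards $y$ converges to $3$.

By Lemma~\ref{lem:relax}, the output of any closed network returns to its resting value after the pulse. Every closed network therefore makes an error of at least $\log3$.
\end{example}

This obstruction appears only over unbounded times. The histories that vanish before a fixed time $-t_1$ form a compact subset of $\sU$. By Tietze's theorem, any continuous response on this subset with $H(0)=0$ extends to one with fading memory. On a finite time interval Corollary~\ref{cor:rate} therefore covers switches and oscillators as well.

\section{Summary and Discussion}
\label{sec:discussion}

\subsection{Summary}

We asked what a network can compute when its input is its only source of energy, and what this costs. In the sense of uniform approximation, and for inputs of bounded variation, we found the following.
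\begin{enumerate}
\item Fading memory and the second law are the only constraints on response and dissipation (Theorem~\ref{th:main}).
\item No response with fading memory needs a positive rate of dissipation (Corollary~\ref{cor:rate}).
\item The least total dissipation for a stimulus is given by $D_H$, which depends only on how far the output strays from its final value (Corollary~\ref{cor:cost}).
\item Monostable driven networks can be replaced by closed binding networks, whereas permanent memory needs fuel (Corollary~\ref{cor:twin} and Example~C).
\end{enumerate}

\subsection{Discussion}

\emph{The price of the construction.} The networks are large, and their concentrations and rate constants span many orders of magnitude. These are the three costs that were identified in~\cite{GMPP}. Our compactness arguments give no useful bound on them, and the trade-off between network size and accuracy remains open. The model is also deterministic. With few molecules, fluctuations will impose further limits.

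\medskip
\emph{Dosing instead of clamping.} In~\cite{GMPP} the input is added to a closed vessel, whereas we impose its concentration. Corollary~\ref{cor:rate} holds for dosing too. Suppose that the input species is supplied at the rate $\overline c_i\frac d{dt}e^{v}$, and let $\tilde v=\log(c_i/\overline c_i)$ be the input that the network then experiences.

Extend $H$ by Tietze's theorem to the class with constants $(a+1,L+1,\infty)$, and build the network for that class. By mass conservation and Lemma~\ref{lem:relax}, the amount of input species that the network takes up is bounded, and so is the rate of uptake. These bounds do not depend on $\overline c_i$, which we are free to choose. Hence $\tilde v-v$ and its derivative are $O(1/\overline c_i)$, and the claim follows for large $\overline c_i$ from the uniform continuity of $H$.

\medskip
\emph{The class of inputs.} We used $V<\infty$ only to prove that closed networks have fading memory. An input that never stops moving can supply unlimited work, and for $V=\infty$ we have proved only that the conditions are sufficient. Inputs with jumps are not covered.

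\subsection{Comparison with \cite{GMPP}, \cite{FV}, and \cite{LSNST,LT}}

Sensitivity and Precision in~\cite{GMPP} are derivatives at zero amplitude, and uniform approximation does not control such derivatives. The two theories thus complement each other. The linearization of each of our networks has real spectrum, but Example~B shows that this restriction need not be visible at any amplitude fixed in advance. The bound $S\leq(\overline c_i/\overline c_o)^{1/2}$ of~\cite{GMPP} compares the free energy of a small dose with that of the output, and so it is a linearized relative of (C3).

The obstruction of Franco and Vel\'azquez~\cite{FV} concerns an adaptation error that is exactly zero and stays zero when the rates are perturbed. Theorem~\ref{th:main} does not conflict with it, but shows that it leaves no restriction once an arbitrarily small error is accepted.

Finally, the energy-speed-accuracy relations of~\cite{LSNST,LT} were derived for particular architectures. By Example~A, no positive lower bound on the dissipation rate in terms of gain, speed, and accuracy holds for deterministic mass-action networks in general. What does hold is a relation between energy and amplitude. The output must be given free energy in order to respond, and that free energy is lost when the stimulus is forgotten.

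\begin{thebibliography}{99}

\bibitem{ASVS} H.~Akef, C.-Y.~Sung, A.~Vanguri, and D.~Soloveichik, \emph{Amplification at equilibrium: structural and thermodynamic limitations, and implementation}, arXiv:2604.04285 (2026).

\bibitem{BCF} T.~B\'arta, R.~Chill, and E.~Fa\v{s}angov\'a, \emph{Every ordinary differential equation with a strict Lyapunov function is a gradient system}, Monatsh. Math. 166 (2012), 57--72.

\bibitem{Bennett} C.~H.~Bennett, \emph{The thermodynamics of computation---a review}, Int. J. Theor. Phys. 21 (1982), 905--940.

\bibitem{BC} S.~Boyd and L.~O.~Chua, \emph{Fading memory and the problem of approximating nonlinear operators with Volterra series}, IEEE Trans. Circuits Syst. 32 (1985), 1150--1161.

\bibitem{BS} W.~Buijsman and M.~Sheinman, \emph{Efficient fold-change detection based on protein-protein interactions}, arXiv:1212.5712 (2012).

\bibitem{Craciun} G.~Craciun, \emph{Toric differential inclusions and a proof of the global attractor conjecture}, arXiv:1501.02860v3 (2026).

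\bibitem{FV} E.~Franco and J.~J.~L.~Vel\'azquez, \emph{The adaptation property in non-equilibrium chemical systems}, arXiv:2502.17375 (2025).

\bibitem{GS} A.~N.~Gorban and M.~Shahzad, \emph{The Michaelis-Menten-Stueckelberg theorem}, Entropy 13 (2011), 966--1019.

\bibitem{GMPP} T.~de Greef, S.~Masroor, M.~A.~Peletier, and R.~Pendavingh, \emph{Precision and sensitivity in detailed-balance reaction networks}, arXiv:1601.00108 (2016).

\bibitem{HJ} F.~Horn and R.~Jackson, \emph{General mass action kinetics}, Arch. Rational Mech. Anal. 47 (1972), 81--116.

\bibitem{LSNST} G.~Lan, P.~Sartori, S.~Neumann, V.~Sourjik, and Y.~Tu, \emph{The energy-speed-accuracy trade-off in sensory adaptation}, Nature Phys. 8 (2012), 422--428.

\bibitem{LT} G.~Lan and Y.~Tu, \emph{The cost of sensitive response and accurate adaptation in networks with an incoherent type-1 feed-forward loop}, J. R. Soc. Interface 10 (2013), 20130489.

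\bibitem{Landauer} R.~Landauer, \emph{Irreversibility and heat generation in the computing process}, IBM J. Res. Dev. 5 (1961), 183--191.

\bibitem{LNWH} H.~Lv, C.~Ni, M.~Wang, and S.~He, \emph{Global convergence of detailed balanced mass action systems}, arXiv:2610.30808 (2026).

\bibitem{OpenAI} OpenAI, \emph{Boundedness and persistence of weakly reversible mass-action systems}, preprint, 25 September 2026, \url{https://github.com/openai/math}.

\bibitem{REA} B.~Remlein, M.~Esposito, and F.~Avanzini, \emph{Emergence of open chemical reaction network thermodynamics within closed systems}, arXiv:2604.14848 (2026).

\bibitem{SGLH} P.~Sartori, L.~Granger, C.~F.~Lee, and J.~M.~Horowitz, \emph{Thermodynamic costs of information processing in sensory adaptation}, PLoS Comput. Biol. 10 (2014), e1003974.

\bibitem{Schlogl} F.~Schl\"ogl, \emph{Chemical reaction models for non-equilibrium phase transitions}, Z. Phys. 253 (1972), 147--161.

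\bibitem{SGDK} L.~A.~Segel, A.~Goldbeter, P.~N.~Devreotes, and B.~E.~Knox, \emph{A mechanism for exact sensory adaptation based on receptor modification}, J. Theor. Biol. 120 (1986), 151--179.

\bibitem{SSW} D.~Soloveichik, G.~Seelig, and E.~Winfree, \emph{DNA as a universal substrate for chemical kinetics}, Proc. Natl. Acad. Sci. USA 107 (2010), 5393--5398.

\bibitem{WLT} S.-W.~Wang, Y.~Lan, and L.-H.~Tang, \emph{Energy dissipation in an adaptive molecular circuit}, arXiv:1505.07526 (2015).

\bibitem{Willems} J.~C.~Willems, \emph{Dissipative dynamical systems, Part I: General theory}, Arch. Rational Mech. Anal. 45 (1972), 321--351.

\end{thebibliography}

\end{document}
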